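\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spark}{spark}


\begin{document}

\title{Deterministic hardness of approximating\\ the sparsest vector in a real subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spark of a matrix is the least number of non-zero entries in a non-zero vector of its kernel.
It determines which sparse signals the matrix can recover. How well can it be approximated in
polynomial time? Over the reals, NP-hardness of constant-factor approximation was known only under
randomized reductions. We give a deterministic reduction, which works for every constant factor
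and over all fields at once. We also rule out the factor $d^{c/\log\log\log d}$ for matrices with
$d$ columns under the Exponential Time Hypothesis, and every factor $d^{o(1)}$ under its gap
version. The main tool is a collision argument of Konyagin and Sudakov.
\end{abstract}

\section{Introduction}

In sparse recovery one observes $A{\bf x}$, where $A$ is a known $m\times d$ matrix, and wants to
find the vector ${\bf x}$ knowing that it has few non-zero coordinates. We write $\|{\bf x}\|_0$
for the number of these coordinates. For an integer matrix $A$ and a field $F$ put
$$\spark_F(A)=\min\{\|{\bf x}\|_0:\ {\bf x}\in F^d,\ {\bf x}\neq{\bf 0},\ A{\bf x}={\bf 0}\},$$
where the minimum of the empty set is infinite. Thus $\spark_F(A)$ is the size of the smallest
linearly dependent set of columns, and it depends only on the characteristic of $F$. The
measurements distinguish all real signals with $\|{\bf x}\|_0\le s$ exactly when
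$\spark_\RR(A)>2s$. So in order to judge a given measurement matrix one would like to know its
spark, at least roughly. This leads to the following question.

\begin{prob}
\label{P1}
Assuming only that $\mathrm{P}\neq\mathrm{NP}$, can one rule out a polynomial-time algorithm which
approximates $\spark_\RR(A)$ within a constant factor?
\end{prob}

Computing the spark exactly is NP-hard (see \cite{TP}). In fact, Khachiyan \cite{Kh} proved that it
is NP-hard to decide whether $A$ has a singular $m\times m$ submatrix. Over a fixed finite field
the spark is the minimum distance of a linear code, and much more is known. Dumer, Micciancio and
Sudan \cite{DMS} showed by a randomized reduction that it is hard to approximate within any
constant factor. Deterministic reductions were then found by Cheng and Wan \cite{CW}, Austrin and
Khot \cite{AK} and Micciancio \cite{M}. These depend on the field being small. For example,
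\cite{AK} uses the fact that the support of a two-dimensional code over $\FF_q$ is at least $1+1/q$
times its minimum distance, and this gain disappears as $q$ grows.

The real case was treated by Bhattiprolu, Guruswami, Lee and Ren \cite{BGLR}, whose work is the
closest to ours. They proved that approximation within any constant factor is NP-hard under
randomized reductions. Their proof rests on a property of the kernel of a random $\pm1$ matrix.
They removed the randomness over fixed finite fields but not over $\RR$, which left
Problem~\ref{P1} open. For the related problem of finding a shortest lattice vector in the
Euclidean norm, deterministic reductions were obtained recently by Hair and Sahai \cite{HS}, in
subexponential time, and by Wan \cite{W}. In this paper we answer Problem~\ref{P1}.

\begin{thm}
\label{th1}
For every $\Gamma>1$ it is NP-hard, under deterministic polynomial-time many-one reductions, to
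distinguish the following two cases, given an integer matrix $A$ and a positive integer $s$.

{\rm (i)} There is a non-zero integer vector ${\bf x}$ with $A{\bf x}={\bf 0}$ and
$\|{\bf x}\|_0\le s$.

{\rm (ii)} $\spark_F(A)>\Gamma s$ for every field $F$.
\end{thm}

In case (i) we can divide ${\bf x}$ by the greatest common divisor of its entries, so
$\spark_F(A)\le s$ for every $F$. Hence the same reduction also covers linear codes over prime
fields whose size grows with the input.

Our starting point is an argument of Konyagin and Sudakov \cite{KS}, who bounded the number of
columns of a matrix with small integer entries and no singular maximal square submatrix. They
observed that a random combination of small integers with small coefficients takes few values.
Two independent combinations therefore often agree, and their difference often vanishes. For them
these zeros are the obstruction to the existence of a good matrix. We use them to give a small
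integer vector more zeros than any subspace of large dimension can have in common. This takes the
place of the factor $1+1/q$.

\begin{thm}
\label{th2}
For all $0<\delta<1$ and integers $Q\ge1$ there are integers $r\ge2$, $D\ge4$ and a rational
$0<\gamma\le1/2$ with the following property. For every $n$ one can construct in polynomial time a
list of $L=Dn$ integer linear forms $h_1,\dots,h_L$ in $n$ variables, the absolute values of the
coefficients of each form having sum at most $D$, such that:

{\rm (i)} If ${\bf x}\in\ZZ^n$ and $\|{\bf x}\|_\infty\le Q$, then at least $\gamma L$ of the forms
vanish at ${\bf x}$.

{\rm (ii)} Let $F$ be $\QQ$ or a field of prime order, and let $V\subseteq F^n$ be a non-zero
subspace whose non-zero vectors all satisfy $\|{\bf x}\|_0\ge\delta n$. Then at most
$(1-\delta/2)L$ of the forms vanish identically on $V$. If $\dim V\ge r$, then at most $\gamma L/2$
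of them do.
\end{thm}

With these forms we prove the following quantitative version of Theorem~\ref{th1}.

\begin{thm}
\label{th3}
For all rational $0<\beta<\alpha<1$ there are $c,C>0$ such that the following holds. Given a graph
$G$ on $N$ vertices and an integer $1\le t\le cN$, one can compute deterministically, in time
$(CN/t)^{Ct}$, a positive integer $s$ and an integer matrix $A$ with $d$ columns,
$2^t\le d\le(CN/t)^t$, such that:

{\rm (i)} If $G$ has an independent set of size at least $\alpha N$, then the kernel of $A$
contains a non-zero integer vector with at most $s$ non-zero entries, each at most $C^t$ in
absolute value.

{\rm (ii)} If all independent sets of $G$ have size at most $\beta N$, then
$\spark_F(A)\ge c(1+c)^ts$ for every field $F$.
\end{thm}

By the PCP theorem \cite{AS,ALMSS}, for some rational $\eta>0$ it is NP-hard to distinguish
satisfiable 3-CNF formulas from those in which at most a $1-\eta$ fraction of the clauses can be
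satisfied. We call this the gap problem. Given a formula, take one vertex for each of the three
literals of each clause, and join two vertices if they belong to the same clause or contradict
each other. The independence number of this graph is the largest number of clauses which can be
satisfied together. So Theorem~\ref{th3} with $\alpha=1/3$, $\beta=(1-\eta)/3$ and a large constant
$t$ gives Theorem~\ref{th1}.

Letting $t$ grow, we get larger factors under stronger assumptions. The Exponential Time Hypothesis
(ETH) implies, by \cite{IPZ}, that satisfiability of 3-CNF formulas with $M$ clauses cannot be
decided in time $2^{o(M)}$. Gap-ETH \cite{D2,MR} asserts that for some $\eta,\kappa>0$ the gap
problem with $M$ clauses cannot be solved in time $O(2^{\kappa M})$. We need both hypotheses only
for deterministic algorithms.

\begin{cor}
\label{cor1}
Fix a field $F$. No deterministic polynomial-time algorithm approximates $\spark_F(A)$, for integer
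matrices $A$ with $d$ columns, within a factor

{\rm (a)} $2^{(\log d)^{1-\eps}}$ for a fixed $0<\eps<1$, unless all problems in NP can be solved in
deterministic quasi-polynomial time;

{\rm (b)} $d^{c_0/\log\log\log d}$, where $c_0>0$ is an absolute constant, unless ETH fails;

{\rm (c)} $d^{o(1)}$, unless Gap-ETH fails.
\end{cor}

Indeed, the ratio between the two cases of Theorem~\ref{th3} is $2^{\Omega(t)}$ for large $t$. For
(a) take $t=\lceil(\log N)^{1/\eps}\rceil$. The reduction then runs in quasi-polynomial time, and
$(\log d)^{1-\eps}=O(t^{1-\eps^2})=o(t)$. For (b) we use the theorem of Dinur \cite{D1}, which
reduces satisfiability of a formula with $M$ clauses, in polynomial time, to an instance of the gap
problem with $M(\log M)^{O(1)}$ clauses. After repeating clauses we may assume that $N\ge M$. Take
$t=\lfloor M/\log M\rfloor$. Then the reduction runs in time $2^{o(M)}$ and
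$\log d=O(t\log\log M)$. Since $d\ge2^t$, we also have $\log\log M=O(\log\log\log d)$, and so
$t=\Omega(\log d/\log\log\log d)$. For (c) we have $N=3M$, and we take $t=\lfloor\xi N\rfloor$ with
a small constant $\xi>0$. The ratio is then a fixed positive power of $d$. The reduction followed
by the algorithm takes time $2^{O(\xi\log(1/\xi)M)}$, which is less than $2^{\kappa M}$ if $\xi$ is
small enough.

Tensor powers of the instances in \cite{BGLR} give the factor in (a), and factors of the form
$d^{c/\log\log d}$, under assumptions about randomized algorithms. To our knowledge, the factors in
(b) and (c) were not known over $\RR$ even with randomized reductions. In two respects we obtain
less than \cite{BGLR}. We use the PCP theorem, and our sparse vector has bounded entries rather
than entries $0$ and $1$. For the latter reason we make no claim about shortest lattice vectors in
the Euclidean norm.

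Both proofs below use standard facts about expanders (see \cite{HLW}). For every $\theta>0$ there
are arbitrarily large $\Delta$ such that, for every $n$, one can construct in polynomial time a
$\Delta$-regular multigraph on $[n]=\{1,\dots,n\}$ whose non-trivial eigenvalues are at most
$\theta\Delta$ in absolute value. We call it a $\theta$-expander. In such a graph the number
$e(S,T)$ of directed edges from $S$ to $T$ satisfies
\begin{equation}
\label{mix}
e(S,T)\le\Delta|S||T|/n+\theta\Delta\sqrt{|S||T|}
\end{equation}
for all $S,T\subseteq[n]$. Also, a random walk $a_1,\dots,a_\ell$ with uniformly chosen $a_1$
satisfies
\begin{equation}
\label{walk}
\Pr(a_1,\dots,a_\ell\in B)\le(|B|/n+\theta)^{\ell-1}
\end{equation}
for every $B\subseteq[n]$.

\section{Proof of Theorem \ref{th2}}

Let $k$ be an integer which is sufficiently large in terms of $\delta$ and $Q$, and put
$$\Lambda=2^k,\qquad \ell=k^3,\qquad r=2k,\qquad \gamma=\frac1{\ell\Lambda Q}.$$
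Take a $(\delta/4)$-expander on $[n]$ of constant degree $\Delta$. For every walk
$a_1,\dots,a_\ell$ in it, counted with multiplicity, and every pair
$\lambda,\lambda'\in\{0,\dots,\Lambda-1\}^\ell$, we put on the list the form
$$h=\sum_{i=1}^\ell(\lambda_i-\lambda_i')X_{a_i}.$$
Repeated forms and zero forms are kept. The list has length $Dn$, where
$D=\Delta^{\ell-1}\Lambda^{2\ell}$, and the absolute values of the coefficients of each form have
sum at most $\ell\Lambda\le D$. Choosing $h$ uniformly from the list is the same as choosing the
walk, $\lambda$ and $\lambda'$ uniformly and independently.

We prove (i) by the collision argument from \cite{KS}. Fix the walk. The sum
$\sum_i\lambda_ix_{a_i}$ is an integer in a fixed interval of length at most $\ell(\Lambda-1)Q$, so
it takes at most $\ell\Lambda Q$ values. If $p_u$ is the probability of the value $u$, then by the
Cauchy--Schwarz inequality
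$$\Pr(h({\bf x})=0)=\sum_up_u^2\ge\frac1{\ell\Lambda Q}=\gamma.$$

Now we turn to (ii). Let $v_a\in V^*$ be the restriction of the coordinate $X_a$ to $V$. A proper
subspace of $V^*$ is annihilated by some non-zero vector of $V$. Hence it contains $v_a$ for at
most $(1-\delta)n$ indices $a$. The form $h$ vanishes on $V$ if and only if
\begin{equation}
\label{agree}
\sum_i\lambda_iv_{a_i}=\sum_i\lambda_i'v_{a_i}.
\end{equation}
Fix a walk for which some $\rho$ of the vectors $v_{a_1},\dots,v_{a_\ell}$ are linearly
independent. Once $\lambda'$ and the other coordinates of $\lambda$ are fixed, (\ref{agree})
determines the $\rho$ corresponding coordinates of $\lambda$ as elements of $F$. Since $\Lambda$ is
even, an element of $F$ is represented by at most half of the integers $0,\dots,\Lambda-1$. So
(\ref{agree}) has probability at most $2^{-\rho}$. If $F=\QQ$ or $|F|\ge\Lambda$, these integers
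are distinct in $F$, and the probability is at most $\Lambda^{-\rho}$.

We have $v_{a_1}\ne0$ with probability at least $\delta$. Taking $\rho=1$, we get the first
assertion of (ii). For the second one suppose that $\dim V\ge r$. We are free to replace $V$ by a
non-zero subspace, since this keeps the hypothesis and can only increase the number of vanishing
forms.

First let $|F|<\Lambda$. We may assume that $\dim V=r$. If the vectors $v_{a_i}$ do not span $V^*$,
then the walk stays inside the set of zero coordinates of one of the fewer than $\Lambda^r$
non-zero vectors of $V$. Using (\ref{walk}), we find that $h$ vanishes on $V$ with probability at
most
$$2^{-r}+\Lambda^r(1-\delta/4)^{\ell-1}.$$

Next let $F=\QQ$ or $|F|\ge\Lambda$. We may assume that $\dim V=2$. Let $Z=\{a:v_a=0\}$, and divide
the remaining indices, of which there are at least $\delta n$, into classes according to the line
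spanned by $v_a$. For each class $P$ there are at least $\delta n$ indices outside $Z\cup P$. Form
a set $P_1$ by adding classes one at a time until $|P_1|\ge\delta n/2$, and let $P_2$ be the union
of the other classes. If $P$ is the last class added, then $|P_1\setminus P|<\delta n/2$ and
$|P_1\setminus P|+|P_2|\ge\delta n$. Thus $|P_2|\ge\delta n/2$ as well. A walk which visits both
$P_1$ and $P_2$ gives two independent vectors $v_{a_i}$. Applying (\ref{walk}) to the complements
of $P_1$ and $P_2$, we find that $h$ vanishes on $V$ with probability at most
$$\Lambda^{-2}+2(1-\delta/4)^{\ell-1}.$$

In both cases, for sufficiently large $k$, the probability is at most
$$4^{-k}+2^{2k^2}e^{-\delta(k^3-1)/4}\le\frac1{2^{k+1}k^3Q}=\frac\gamma2.$$
This proves Theorem~\ref{th2}. \hfill$\Box$

\section{Proof of Theorem \ref{th3}}

We first turn $G$ into a system of homogeneous linear and quadratic equations, which has a small
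non-zero integer solution in case (i) and no non-zero solution in case (ii). We then linearize the
system in degree $t$ and apply Theorem~\ref{th2}. The plan of linearizing quadratic equations and
showing that false solutions have higher rank, and hence larger support, comes from \cite{AK} and
\cite{BGLR}. Higher degree was used to exclude low-rank solutions over $\FF_2$ by Khot and Saket
\cite{KhS}. As in birthday repetition \cite{AIM,MR}, we save on size by using sets rather than
sequences. All constants below depend only on $\alpha$ and $\beta$.

\medskip
\noindent{\bf The linear equations.}
We construct an integer matrix $H$ with $n$ columns, $N\le n=O(N)$, divided into $N$ blocks of
equal size. For some constants $\delta$ and $Q$ it will have the following properties.

\begin{itemize}
\item[(H1)] Over any field, a non-zero solution of $H{\bf x}={\bf 0}$ is non-zero on more than
$\beta N$ blocks and satisfies $\|{\bf x}\|_0\ge\delta n$.
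\item[(H2)] Any union of at least $\alpha N$ blocks contains the support of a non-zero integer
solution with $\|{\bf x}\|_\infty\le Q$.
\end{itemize}

The matrix is an integer version of the expander codes of Sipser and Spielman \cite{SS}, in the
form used by Roth and Skachek \cite{RS}. To handle all fields at once we use Vandermonde matrices
over a cyclotomic ring, as Desmedt and Frankel \cite{DF} did for secret sharing.

Put $\eps=(\alpha-\beta)/4$ and take an $\eps^2$-expander on $[N]$ of constant degree
$\Delta\ge2/\eps$. Its bipartite double cover has $N$ left vertices, $N$ right vertices and
$\Delta N$ edges. Let $q>\Delta$ be a fixed prime, let $\zeta$ be a primitive $q$-th root of unity,
and put $\omega_i=(\zeta^i-1)/(\zeta-1)$ for $1\le i\le\Delta$. For $i>j$ the difference
$$\omega_i-\omega_j=\zeta^j\,\frac{\zeta^{i-j}-1}{\zeta-1}$$
is a unit of $\ZZ[\zeta]$, because each of $\zeta$ and $\zeta^{i-j}$ is a power of the other.

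Assign to each edge $f$ of the double cover an unknown $u_f\in\ZZ[\zeta]$. At a vertex with edges
$f_1,\dots,f_\Delta$ we impose the equations
\begin{equation}
\label{vand}
\sum_{i=1}^\Delta\omega_i^{\,j}u_{f_i}=0,
\end{equation}
where $0\le j<\lceil\eps\Delta\rceil$ for a left vertex and $0\le j<\lceil(\beta+\eps)\Delta\rceil$
for a right vertex. Written in the basis $1,\zeta,\dots,\zeta^{q-2}$, they form an integer system
$H{\bf x}={\bf 0}$ in $n=(q-1)\Delta N$ unknowns. The number of rows of $H$ is at most
$$(q-1)\big((\beta+2\eps)\Delta+2\big)N\le(\alpha-\eps)n,$$
and the absolute values of the entries in each row have sum at most a constant $K\ge1$. The block
of $v\in[N]$ consists of the coordinates of the edges at the left vertex $v$.

To check (H1), consider a non-zero solution over a field $F$. It gives elements $u_f$ of the
commutative ring $\ZZ[\zeta]\otimes F$ which satisfy (\ref{vand}). Every Vandermonde determinant
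formed from distinct $\omega_i$ is a unit of this ring. So if a vertex has an edge with $u_f\ne0$,
then the number of such edges exceeds the number of equations (\ref{vand}) at this vertex. Let $S$
and $T$ be the sets of left and right vertices having such an edge, and let $e=e(S,T)>0$. Then
$e\ge\eps\Delta|S|$ and $e\ge(\beta+\eps)\Delta|T|$. In particular,
$\Delta\sqrt{|S||T|}\le e/\eps$, and (\ref{mix}) gives
$$e\le\frac{|S|}N\cdot\frac e{\beta+\eps}+\eps e.$$
Hence $|S|/N\ge(1-\eps)(\beta+\eps)>\beta$, where we used that $\beta+\eps<1$. Moreover, at least
$\eps\Delta|S|$ of the $u_f$ are non-zero. Thus (H1) holds with $\delta=\eps\beta/(q-1)$.

Property (H2) is an instance of Siegel's lemma. Choose an integer $Q$ with $(Q+1)^\eps>K$. At least
$(Q+1)^{\alpha n}$ vectors in $\{0,\dots,Q\}^n$ are supported on the given blocks. Each row of $H$
takes at most $KQ+1\le K(Q+1)$ values on them, so they have at most
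$$K^n(Q+1)^{(\alpha-\eps)n}<(Q+1)^{\alpha n}$$
images under $H$. Two of them have the same image, and their difference is the required solution.

\medskip
\noindent{\bf The matrix $A$.}
Identify the vertices of $G$ with the blocks. Let $\mathcal P$ be the set of polynomials in
$X_1,\dots,X_n$ which consists of the linear forms given by the rows of $H$ and of all products
$X_aX_b$ such that the blocks of $a$ and $b$ are adjacent in $G$. In case (i), property (H2) gives
a non-zero common root ${\bf x}\in\ZZ^n$ of $\mathcal P$ with $\|{\bf x}\|_\infty\le Q$. In case
(ii) there is no non-zero common root over any field. Indeed, the blocks on which it is non-zero
would form an independent set, of size greater than $\beta N$ by (H1).

Apply Theorem~\ref{th2} with these $\delta$, $Q$ and $n$ to obtain $r$, $D$, $\gamma$ and the forms
$h_1,\dots,h_L$. We take $c$ so small that $t\le cN$ implies $t\le n$ and
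$t\le\min(\gamma,\delta)L/4$.

The matrix $A$ is the matrix of the following linear system. There is an unknown $z_\mu$ for every
monomial $\mu$ of degree $t$ in $X_1,\dots,X_n$, and an unknown $y_I$ for every $t$-element set
$I\subseteq[L]$. For a homogeneous polynomial $g=\sum_\mu g_\mu\mu$ of degree $t$ write
$E(g)=\sum_\mu g_\mu z_\mu$. The equations are
\begin{equation}
\label{ideal}
E(g\nu)=0
\end{equation}
for all $g\in\mathcal P$ and all monomials $\nu$ with $\deg g+\deg\nu=t$, and
\begin{equation}
\label{prod}
y_I=E\Big(\prod_{i\in I}h_i\Big)
\end{equation}
for all $I$. Put $w=\lfloor(1-\gamma)L\rfloor$ and $s=2\binom wt$. Since $L\ge4n$ and
$\gamma\le1/2$, we have $n+t-1\le2n\le w$. The number of columns is
$d=\binom{n+t-1}t+\binom Lt$, so $2^t\le d\le2(3L/t)^t$. The system has integer coefficients, and
it can be written down in time polynomial in $d$ by expanding each product one factor at a time.
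Since $L=O(N)$, the size and the running time are as required.

In case (i) take the common root ${\bf x}$ found above, and put $z_\mu=\mu({\bf x})$ and
$y_I=\prod_{i\in I}h_i({\bf x})$. Then $E(g)=g({\bf x})$ for every $g$, so this is a non-zero
integer solution of (\ref{ideal}) and (\ref{prod}). Its entries are at most $(DQ)^t$ in absolute
value. By Theorem~\ref{th2}(i), at most $w$ of the numbers $h_i({\bf x})$ are non-zero. So the
solution has at most $\binom{n+t-1}t+\binom wt\le s$ non-zero entries.

\medskip
\noindent{\bf The lower bound in case (ii).}
Since the spark depends only on the characteristic, we may assume that $F$ is $\QQ$ or has prime
order. Let $R=F[X_1,\dots,X_n]$, let $R_j$ be its homogeneous part of degree $j$, and let $J$ be
the ideal generated by $\mathcal P$. Call a linear map $E:R_j\to F$ \emph{admissible of degree $j$}
if it is non-zero and vanishes on $J\cap R_j$. For $j\ge1$ and $h\in R_1$ define
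$hE:R_{j-1}\to F$ by $(hE)(g)=E(hg)$. If $E$ is admissible, then $hE$ is either zero or admissible
of degree $j-1$.

We claim that for every admissible $E$ of degree $j\ge1$ there is a subspace $V$ of the kernel of
$H$ such that $\dim V\ge j$ and
\begin{equation}
\label{ann}
hE=0\quad\mbox{if and only if}\quad h\mbox{ vanishes on }V.
\end{equation}
Let $U=\{h\in R_1:hE=0\}$, and let $V\subseteq F^n$ be the set of common zeros of this space of
linear forms. Then (\ref{ann}) holds. The rows of $H$ lie in $J$ and hence in $U$, so $V$ is
contained in the kernel of $H$. Let $\rho=\dim V$. The quotient $R/(U)$ is a polynomial ring in
$\rho$ variables. Since $E$ vanishes on $UR_{j-1}$, it induces a non-zero linear map on the
homogeneous polynomials of degree $j$ in this ring. In particular, $\rho\ge1$. The induced map
vanishes on the degree $j$ part of the ideal generated by the images of the quadratic members of
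$\mathcal P$. These images have no non-zero common root over the algebraic closure $\overline F$,
since such a root would be a common root of all of $\mathcal P$.

We now use a classical theorem of Macaulay (see \cite{La}): if quadratic forms in $\rho$ variables
have no non-zero common root over $\overline F$, then their ideal contains every homogeneous
polynomial of degree greater than $\rho$. (Over $\overline F$, some $\rho$ linear combinations of
the forms make a regular sequence, and the quotient by them has Hilbert series $(1+T)^\rho$. The
conclusion is a statement about ranks of matrices, so it also holds over $F$.) It follows that
$j\le\rho$, which proves the claim.

By (H1), Theorem~\ref{th2}(ii) applies to $V$. Thus for every admissible $E$ of degree $j$ the
number of indices $i\in[L]$ with $h_iE\ne0$ is at least $(1-\gamma/2)L$ if $j\ge r$, and at least
$\delta L/2$ if $1\le j<r$.

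Consider any non-zero vector in the kernel of $A$ over $F$. By (\ref{prod}), some $z_\mu$ is
non-zero. By (\ref{ideal}), the corresponding map $E$ is admissible of degree $t$. We choose
distinct indices $i_1,\dots,i_t$ one after another, so that each of the maps
$$h_{i_1}E,\quad h_{i_2}h_{i_1}E,\quad\dots,\quad h_{i_t}\cdots h_{i_1}E$$
is non-zero. At a step where the current map has degree at least $r$, there are at least
$(1-\gamma/2)L-t\ge(1-3\gamma/4)L$ choices. At each of the fewer than $r$ other steps there are at
least $\delta L/2-t\ge\delta L/4$ choices. The last map has degree zero, and its value at $1$ is
$y_I$ for $I=\{i_1,\dots,i_t\}$. Hence $y_I\neq0$. Each set $I$ arises at most $t!$ times, so the
vector has at least
$$\Big(\frac\delta4\Big)^r\,\frac{\big((1-3\gamma/4)L\big)^t}{t!}$$
non-zero entries. On the other hand, $s\le2((1-\gamma)L)^t/t!$. Therefore
$$\frac{\spark_F(A)}s\ge\frac12\Big(\frac\delta4\Big)^r\Big(\frac{1-3\gamma/4}{1-\gamma}\Big)^t
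\ge\frac12\Big(\frac\delta4\Big)^r\Big(1+\frac\gamma4\Big)^t,$$
which is at least $c(1+c)^t$ if $c$ is small enough. This proves Theorem~\ref{th3}, and with it
Theorem~\ref{th1}. \hfill$\Box$

\end{document}
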